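\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand\Def[1]{\textbf{#1}}
\newcommand\R{\mathbb{R}}
\newcommand\inner[1]{\langle #1 \rangle}
\newcommand\defeq{\coloneqq}
\newcommand\InCone{\mathcal{I}_+}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Inscribed cones and support functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manecke and Sanyal proved that the inscribed polytopes normally equivalent to
a given $d$-polytope, taken up to translation, are closed under Minkowski
addition and form an open polyhedral cone of dimension at most $d$. We give a
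short proof based on a linear criterion: if the vertices of $P$ lie on a
sphere about the origin, then the same holds for a normally equivalent
polytope $Q$ exactly when the support function of $Q$ is constant on the
vertices of $P$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A convex polytope $P \subset \R^d$ is \Def{inscribed} if some sphere contains
its vertex set $V(P)$. Which combinatorial types have inscribed realizations
is a question going back to Steiner. In dimension three, Rivin~\cite{Rivin}
gave a complete answer, while in higher dimensions much less is known;
see~\cite{PZ} for a survey.

Manecke and Sanyal~\cite{MS1} found that the problem becomes tractable once
the normal fan is prescribed. Polytopes $P$ and $Q$ with the same normal fan
are \Def{normally equivalent}, in symbols $P \simeq Q$. The \Def{inscribed
cone} of $P$ is
\[
  \InCone(P) \ \defeq \ \{ Q \simeq P : Q \text{ inscribed} \}
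  \ / \ \text{translations} \, .
\]
By an \Def{open polyhedral cone} we mean the (possibly empty) solution set of
finitely many strict homogeneous linear inequalities in a finite-dimensional
vector space. The purpose of this note is to give a short proof of their main
result.

\begin{thm}[{Manecke--Sanyal~\cite[Theorem~1.1]{MS1}}]\label{thm:main}
For every $d$-dimensional polytope $P$, the set $\InCone(P)$ is closed under
Minkowski addition. With Minkowski addition and positive dilation as its
operations, it is isomorphic to an open polyhedral cone of dimension $\le d$.
\end{thm}

The idea is to use one inscribed polytope to test all the others. Call a
polytope \Def{centered} if all its vertices have the same norm, and write
$h_Q(c) \defeq \max_{x \in Q} \inner{c,x}$ for the \Def{support function}
of~$Q$.

\begin{thm}\label{thm:criterion}
Let $P$ be centered and $Q \simeq P$. Then $Q$ is centered if and only if
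$h_Q$ is constant on $V(P)$.
\end{thm}

Since $h_{Q+Q'} = h_Q + h_{Q'}$, closure under Minkowski addition follows at
once. Theorem~\ref{thm:criterion} is proved by squaring one equation for each
edge (Lemma~\ref{lem:key}), and the same identity gives the bound on the
dimension. The criterion also locates $\InCone(P)$ inside McMullen's \Def{type
cone}~\cite{McMullen}, which consists of all $Q \simeq P$ up to translation.

\begin{cor}\label{cor:affine}
Let $P \subset \R^d$ be a centered $d$-polytope with $n$ vertices. A polytope
$Q \simeq P$ is inscribed if and only if $h_Q$ agrees on $V(P)$ with an affine
function. Hence $n-d-1$ linear equations suffice to cut $\InCone(P)$ out of
the type cone.
\end{cor}

The proof in~\cite[Section~2]{MS1} rebuilds a centered polytope from a single
vertex. Adjacent vertices are shown to be mirror images in the walls of the
fan, and these reflections are composed along walks. The inscribed cone is
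then identified with the common fixed space of all closed walks, intersected
with a pulled-back copy of every open region. A second description
in~\cite[Section~5.4]{MS1} uses Gale transforms and skew Gram matrices. With
Theorem~\ref{thm:criterion} the equations of the cone can be written down
directly, so that reflections, their products, and the conditions on closed
walks are no longer needed.

We keep from~\cite{MS1} the use of the connected graph of $P$ and the idea of
bounding the dimension by evaluation at one vertex. The `only if' part of
Theorem~\ref{thm:criterion} is a reformulation
of~\cite[Corollary~1.4]{MS1}, which is deduced there from the reflections and
states that corresponding vertices enclose a constant angle. What we add is a
direct proof together with the converse, which we have not seen in the
literature and which turns this consequence into a defining condition.

There are two further precursors. The normal fan of a centered polytope is the
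Voronoi diagram of its vertices, and Hartvigsen~\cite{Hartvigsen} described
the possible generators of a given Voronoi diagram by linear programming.
Vector spaces of meshes with parallel edges, and the inscribed meshes among
them, are standard in discrete differential geometry; see Bobenko, Pottmann,
and Wallner~\cite{BPW}. Our proofs do not depend on any of these works. Apart
from the additivity of support functions, they use only the textbook facts
(P1) and (P2) below.

\section{Support functions and inscribed polytopes}\label{sec:proof}

Fix a polytope $P \subset \R^d$ with vertex set $V$ and edge set $E$. The
\Def{normal cone} of $v \in V$ is
$N_v \defeq \{ c \in \R^d : \inner{c,v} = h_P(c) \}$. These cones are
$d$-dimensional and cover $\R^d$. We need two facts;
see~\cite[Sections~7.1 and~3.2]{Ziegler}.
\begin{enumerate}
\item[(P1)] If $uv \in E$, then $N_u \cap N_v$ spans a hyperplane.
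\item[(P2)] If $c \in N_w$, then from every vertex there is an edge path to
  $w$ along which $\inner{c,\cdot}$ never decreases. In particular, the graph
  $(V,E)$ is connected.
\end{enumerate}
The path in (P2) follows improving edges to the optimal face, as in the
simplex method, and then continues inside that face.

By definition, $Q \simeq P$ means that the vertices of $Q$ can be labelled
$q = (q_v)_{v \in V}$ so that $q_v$ has normal cone $N_v$. In that case
\begin{equation}\label{eqn:support}
  h_Q(c) \ = \ \inner{c,q_v} \qquad \text{for all } c \in N_v \, .
\end{equation}
A tuple $q \in (\R^d)^V$ is a \Def{parallel redrawing} of $P$ if there are
real numbers $\lambda_{uv} = \lambda_{uv}(q)$ with
\begin{equation}\label{eqn:parallel}
  q_u - q_v \ = \ \lambda_{uv} (u - v) \qquad \text{for all } uv \in E \, .
\end{equation}
Parallel redrawings form a vector space on which each $\lambda_{uv}$ is a
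linear function. We call $q$ \Def{positive} if all $\lambda_{uv} > 0$. The
following description of normal equivalence is classical and does not involve
spheres; cf.~\cite{Shephard, McMullen} and~\cite[Appendix]{PRW}. We include
its proof.

\begin{prop}\label{prop:type}
The map $Q \mapsto q$ is a bijection from the polytopes $Q \simeq P$ onto the
positive parallel redrawings of $P$. It respects sums and positive multiples.
\end{prop}
\begin{proof}
Let $Q \simeq P$ and $uv \in E$. As linear functions, the nonzero vectors
$u-v$ and $q_u - q_v$ are both $\ge 0$ on $N_u$ and $\le 0$ on $N_v$. By (P1)
they are positive multiples of each other.

Conversely, let $q$ be positive and $Q \defeq \conv\{ q_v : v \in V\}$. Given
$c \in N_w$ and $v \in V$, sum~\eqref{eqn:parallel} along a path from $v$ to
$w$ as in (P2). This gives $\inner{c,q_v} \le \inner{c,q_w}$, with equality
exactly when $\inner{c,v} = \inner{c,w}$. So $q_v$ maximizes $\inner{c,\cdot}$
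over $Q$ if and only if $c \in N_v$. Thus each $q_v$ is a vertex with normal
cone $N_v$, and $Q \simeq P$. The last claim holds
because~\eqref{eqn:support} is linear in $q$.
\end{proof}

\subsection{An identity along edges}
The sphere enters through the following computation.

\begin{lem}\label{lem:key}
Let $P$ be centered and let $q$ be any parallel redrawing of $P$. Then for
all $uv \in E$
\[
  \|q_u\|^2 - \|q_v\|^2 \ = \
  2 \lambda_{uv} \bigl( \inner{u,q_u} - \inner{v,q_v} \bigr) \, .
\]
\end{lem}
\begin{proof}
Write~\eqref{eqn:parallel} as $q_u - \lambda_{uv} u = q_v - \lambda_{uv} v$,
take squared norms, and use $\|u\| = \|v\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Cauchy--Schwarz, $\inner{v,u} \le \inner{v,v}$ for all $u,v \in V$. Hence
$v \in N_v$, and $h_Q(v) = \inner{v,q_v}$ by~\eqref{eqn:support}. For an edge
$uv$ we have $\lambda_{uv} > 0$, so Lemma~\ref{lem:key} says that
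$\|q_u\| = \|q_v\|$ if and only if $h_Q(u) = h_Q(v)$. The claim follows since
$(V,E)$ is connected.
\end{proof}

\subsection{The inscribed cone}
It remains to read off the equations and inequalities.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normally equivalent polytopes have parallel affine hulls, so we may take the
ambient space to be $\R^d$. If $\InCone(P)$ is empty, there is nothing to
prove. Otherwise replace $P$ by a centered polytope normally equivalent to it,
which does not change $\InCone(P)$. Consider the vector space
\[
  L \ \defeq \ \{ q \text{ parallel redrawing of } P :
  \inner{v,q_v} \text{ is the same for all } v \in V \} \, .
\]
A $d$-polytope in $\R^d$ has at most one circumcenter, so every class in
$\InCone(P)$ has exactly one centered representative $Q$. As
$h_Q(v) = \inner{v,q_v}$, Proposition~\ref{prop:type} and
Theorem~\ref{thm:criterion} show that $Q \mapsto q$ is a bijection
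\begin{equation}\label{eqn:cone}
  \InCone(P) \ \cong \
  \{ q \in L : \lambda_{uv}(q) > 0 \text{ for all } uv \in E \} \, .
\end{equation}
The right-hand side is an open polyhedral cone in $L$, and its operations
correspond to Minkowski addition and dilation by
Proposition~\ref{prop:type}. In particular, $\InCone(P)$ is closed under
Minkowski addition.

Finally, let $q \in L$. By Lemma~\ref{lem:key} and connectivity, all $q_v$
have the same norm, so if one of them vanishes, then $q = 0$. For any fixed
$v \in V$, the linear map $L \to \R^d$, $q \mapsto q_v$ is therefore
injective, and $\dim L \le d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
The polytope $Q$ is inscribed if and only if $Q - z$ is centered for some
$z \in \R^d$. By Theorem~\ref{thm:criterion}, this means that
$h_Q(v) - \inner{v,z}$ is constant on $V$. The restrictions of affine
functions form a subspace of $\R^V$ of codimension $n-d-1$.
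\end{proof}

\begin{example}
Let $P$ be the regular hexagon whose vertices are the sixth roots of unity.
Let $T$ be a centered equilateral triangle with edges parallel to those of
$P$, and let $S$ be the segment from $-1$ to $1$. Both $P+T$ and $P+S$ are
normally equivalent to $P$. By symmetry, $h_T$ is constant on $V$, so $P+T$ is
inscribed. The function $h_S$ takes the values
$1,\frac12,\frac12,1,\frac12,\frac12$ on $V$. It is even and not constant
there, hence not affine, so $P+S$ is not inscribed. This agrees with the
discussion of the hexagon in~\cite[Section~5.2]{MS1}.
\end{example}

\begin{rem}
In~\cite{MS1}, $\InCone(P)$ carries the Hausdorff distance of centered
representatives. This distance equals
$\max_{\|c\| \le 1} |h_Q(c) - h_{Q'}(c)|$, which by~\eqref{eqn:support} is a
norm of $q - q'$. So~\eqref{eqn:cone} is also a homeomorphism.
\end{rem}

\begin{rem}
Theorem~\ref{thm:criterion} starts from an inscribed polytope and so, like
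Theorem~\ref{thm:main}, does not say whether one exists. For that question one
can use the midpoint condition of~\cite[Section~5.2]{MS1}
and~\cite[Section~2]{MS2}. For arbitrary $P$, equation~\eqref{eqn:parallel}
gives $\|q_u\|^2 - \|q_v\|^2 = \lambda_{uv} \inner{u-v, q_u+q_v}$. By
Proposition~\ref{prop:type} and scaling, $\InCone(P)$ is non-empty if and only
if the linear system
\[
  q_u - q_v = \lambda_{uv}(u-v) \, , \qquad
  \inner{u-v, q_u+q_v} = 0 \, , \qquad
  \lambda_{uv} \ge 1 \qquad (uv \in E)
\]
in the unknowns $q$ and $\lambda$ has a solution.
\end{rem}

\end{document}
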